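\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ua}{\underline a}
\newcommand{\ub}{\underline b}
\newcommand{\uf}{\underline f}
\newcommand{\la}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\refname}{Bibliography}

\title{An exact cancellation theorem for ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
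Let $J:I$ be an $s$-residual intersection of an unmixed, generically complete
intersection ideal $I$ of height $g<s$. We compute $(JI:I)/J$, the obstruction
to cancelling $I$ from $KI\subseteq JI$, in terms of the Koszul homology of $I$.
This makes Huneke's cancellation theorem a necessary and sufficient criterion and
extends it to all $s$, without the condition $G_s$. The formula needs no depth
hypothesis for $s\le g+2$, and does need one for $s=g+3$. We also answer in the
negative Huneke's question on powers of primes and their minimal reductions.
\end{abstract}

\maketitle

\section{Introduction}

An inclusion $KI\subseteq JI$ of ideals in a Noetherian ring seldom forces
$K\subseteq J$. If $I$ contains a nonzerodivisor, then $K$ lies in the integral
closure of $J$, and usually no more can be said. The largest possible $K$ is
$JI:I$, so the failure of cancellation is measured by the module $(JI:I)/J$.
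Earlier results give sufficient conditions for this module to vanish. Our purpose
is to compute it.

The following terminology will be used throughout.

\begin{definition}\label{pair}
Let $(R,\m)$ be a Cohen--Macaulay local ring. Let $I$ be an unmixed ideal of
height $g\ge1$ which is generically a complete intersection, and let $s>g$. We
call $(I,J)$ an \emph{$s$-residual pair} if $J\subseteq I$ is generated by $s$
elements and $\hgt(J:I)\ge s$. We then write
$$t=s-g,\qquad d=\dim R/I,$$
and $H_j$ denotes the $j$th Koszul homology of a generating sequence of $I$. Thus
$H_0=R/I$. The ideal $I$ satisfies $G_s$ if $I_P$ is generated by $\hgt P$
elements for all primes $P\supseteq I$ of height less than $s$. This is not part
of the definition of a residual pair.
\end{definition}

Huneke's cancellation theorem \cite[Theorem 2.2]{H} concerns residual pairs with
$t=1$ in a Gorenstein ring. It asserts that $JI:I=J$ if $H^{d-1}_\m(R/I)=0$. Corso
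and Polini \cite[Theorem 2.3, Corollary 2.4]{CP} extended it to larger $t$: if $R$
is Gorenstein, $I$ satisfies $G_s$, and $\Ext^{g+j}_R(R/I^j,R)=0$ for
$1\le j\le t$, then $JI^t:I^t=J$. In Gorenstein rings, cancellation can also be
read off from the perfect pairings of Eisenbud and Ulrich \cite[Theorem 2.2]{EU},
which require $G_s$ and depth conditions on powers, and from those of Chardin,
Na\'eliton and Tran \cite{CNT}, which require every $H_j$ to be Cohen--Macaulay.

The main result of this paper, Theorem \ref{main}, describes $JI:I$ by means of the
Koszul cycles of $I$ that have coefficients in $I$. Its principal case
(Theorem \ref{ext}) reads as follows.

\smallskip
\emph{Let $(I,J)$ be an $s$-residual pair in a Gorenstein local ring, and suppose
that $H_0,\dots,H_{t-2}$ are Cohen--Macaulay. Then
$$(JI:I)/J\;\cong\;\Ext^{g+1}_R(H_{t-1},R).$$
In particular, $JI:I=J$ if and only if $H^{d-1}_\m(H_{t-1})=0$.}
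\smallskip

For $t=1$ the hypothesis is empty, and we obtain Huneke's theorem together with
its converse. For every $t$, the obstruction does not depend on $J$. In the first
new case, $P$ is a prime in a regular local ring, $R/P$ is normal of dimension two,
and $J$ is a reduction of $P$ with $\dim R$ generators. Then $(JP:P)/J$ is the
Matlis dual of $P^{(2)}/P^2$. Under the usual depth conditions on the lower powers
of $I$, we also show that the last Ext condition of Corso and Polini is necessary
(Theorem \ref{powers}). Unlike them, we do not cancel higher powers of $I$, and for
$t\ge3$ we do not claim that their hypotheses imply ours.

One would like the formula of Theorem \ref{main} to hold for all residual pairs,
with no depth hypothesis. This is true for $t\le2$ (Corollary \ref{pairs}) and
false for $t=3$, even in Gorenstein rings (Example \ref{sharp}).

Finally, Huneke deduced from cancellation that $\overline{P^g}\subseteq J$ when $P$
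is a prime of height $g$ and dimension one in a regular local ring and $J$ is a
minimal reduction of $P$. He raised the possibility that this holds for all primes
\cite[after Theorem 2.4]{H}, and further cases were proved in
\cite[Corollary 3.3]{CP}. Theorem \ref{BS} shows that no exponent depending only on
$g$ can work.

\section{Main Result}

All rings are commutative and Noetherian. For an ideal $L$ and a finitely generated
module $M$, $\grade(L,M)$ is the least $p$ with $H^p_L(M)\ne0$, and is $\infty$ if
there is none.

Fix an ideal $I$ of $R$. For a sequence $\ub=b_1,\dots,b_m$ in $I$, let
$K^\bullet(\ub)$ be the Koszul cochain complex. Thus $K^i=\bigwedge^iR^m$, and the
differential $\partial$ is multiplication by $\sum b_je_j$. We write $Z^i$, $B^i$,
$H^i$ for its cocycles, coboundaries and cohomology, so that
$H^i(\ub)\cong H_{m-i}(\ub)$. Put
$$N^i=Z^i\cap IK^i,\qquad T^i=N^i/B^i,\qquad D^i=K^i/N^i .$$
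The cohomology with coefficients in $I$ is $H^i(\ub;I)=N^i/IB^i$. It is annihilated
by $(\ub)$ and maps onto $T^i(\ub)$. If $\ub$ generates $I$, then $T^{m-1}(\ub)$ is
the module $\delta(I)$ of Simis and Vasconcelos \cite{SV}.

For $c\in I$ we have
$$K^i(\ub,c)=K^i(\ub)\oplus K^{i-1}(\ub),\qquad
\partial(\alpha,\beta)=(\partial\alpha,\;c\alpha-\partial\beta).$$
We call the chain map $(\alpha,\beta)\mapsto\alpha$ \emph{restriction}. Two lemmas
precede the theorem.

\begin{lemma}\label{basic}
Let $\uf$ be a generating sequence of $I$, let $L$ be an ideal, and let $q,s$ be
integers.
\begin{enumerate}
\item[(a)] The conditions ``$T^i(\uf)=0$ for all $i<q$'' and
``$\grade(L,D^i(\uf))\ge s-i$ for all $i<q$'' are each independent of $\uf$. If the
first holds, then $T^q(\uf)$ is independent of $\uf$ up to isomorphism.
\item[(b)] Suppose that $I_P$ is generated by a regular sequence of positive length
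for every associated prime $P$ of $R/I$. Then $T^i(\uf)$ is the $R/I$-torsion
submodule of $H^i(\uf)$, and $I^2:I=I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Comparing two generating sequences with their concatenation, we need only
compare $\uf$ with $\uf,c$ for $c\in I$. A change of basis makes $c=0$. Then
$T^i(\uf,0)=T^i(\uf)\oplus T^{i-1}(\uf)$ and
$D^i(\uf,0)=D^i(\uf)\oplus D^{i-1}(\uf)$, and the assertions follow.

(b) The module $H^i/T^i$ embeds in $K^i/IK^i$, so it is torsion-free. For a regular
sequence generating the ideal, all the $T^i$ vanish. By (a), $T^i(\uf)_P=0$ at each
associated prime $P$ of $R/I$, so $T^i(\uf)$ is torsion. At these primes
$(I/I^2)_P$ is a nonzero free $(R/I)_P$-module, whence $I^2:I=I$.
\end{proof}

Now let $J=(a_1,\dots,a_s)\subseteq I$, with $s\ge1$, and set $L=J:I$. Extend
$a_1,\dots,a_s$ to a generating sequence $a_1,\dots,a_n$ of $I$, and write
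$\ua_m=a_1,\dots,a_m$. We shall move between $\ua_n$ and $\ua_s$ one element at a
time. This owes much to Hassanzadeh and Na\'eliton \cite[Section 5]{HN}, who pass
sliding depth from $I$ to $J$ and deduce that $I$ annihilates the positive Koszul
homology of $J$. The idea of describing a colon by Koszul cycles is used for $J:I$
by Bou\c ca and Hassanzadeh \cite{BoH}.

\begin{lemma}\label{descent}
Assume that $H^0_L(R)=H^0_L(R/I)=0$. If the condition
\begin{equation}\tag{$*$}
\grade(L,D^i)\ge s-i\quad\text{for all } i\le s-2
\end{equation}
holds for $\ua_n$, then it holds for $\ua_m$ whenever $s\le m\le n$.
\end{lemma}

\begin{proof}
Since $D^i$ embeds in $K^{i+1}\oplus K^i/IK^i$, we always have $H^0_L(D^i)=0$. Let
$\ub=\ua_m$ and $c=a_{m+1}$, and suppose that $(*)$ holds for $\ub,c$. The map
$\beta\mapsto(0,\beta)$ and restriction induce a complex
$$0\la D^{i-1}(\ub)\la D^i(\ub,c)\la D^i(\ub)\la0,$$
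which is exact at both ends. It is exact in the middle if restriction maps
$N^i(\ub,c)$ onto $N^i(\ub)$. This is the case locally at every prime not
containing $L$. Indeed, there $c=\sum u_jb_j$. The contraction $\iota$ with
$(u_1,\dots,u_m)$ satisfies $\partial\iota+\iota\partial=c$, so
$\alpha\in N^i(\ub)$ lifts to $(\alpha,\iota\alpha)$.

Hence the middle homology is killed by a power of $L$, and for $p\ge1$ we get exact
sequences
$$H^p_L(D^i(\ub,c))\la H^p_L(D^i(\ub))\la H^{p+1}_L(D^{i-1}(\ub)).$$
Induction on $i$, starting from $D^{-1}=0$, gives $(*)$ for $\ub$. The lemma follows
by descending induction on $m$.
\end{proof}

Note that $T^s(\ua_s)=I/J$. Repeated restriction therefore gives a map
$$\rho\colon T^s(\ua_n)\la I/J,$$
which sends a cocycle to its coefficient of $e_1\wedge\dots\wedge e_s$.

\begin{theorem}[Cancellation]\label{main}
Let $R$ be a Noetherian ring, $J=(a_1,\dots,a_s)\subseteq I=(a_1,\dots,a_n)$, and
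$L=J:I$. Assume that $\grade(L,R)\ge s\ge1$, that $L$ contains a nonzerodivisor on
$R/I$, and that $(*)$ holds for some generating sequence $\uf$ of $I$.
\begin{enumerate}
\item[(a)] The image of $\rho$ is $\bigl((JI:I)\cap I\bigr)/J$.
\item[(b)] If $T^i(\uf)=0$ for all $i<s$, then $\rho$ is injective and
$$\bigl((JI:I)\cap I\bigr)/J\;\cong\;T^s(\uf).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ub=\ua_m$ with $s\le m\le n$. By Lemmas \ref{basic}(a) and \ref{descent},
$H^1_L(D^{s-2}(\ub))=0$. The differential identifies $IK^i/N^i$ with $IB^{i+1}$, so
there are exact sequences
\begin{equation}\label{key}
0\la IB^{i+1}(\ub)\la D^i(\ub)\la K^i(\ub)/IK^i(\ub)\la0 .
\end{equation}
Taking $i=s-2$ and using $H^0_L(R/I)=0$, we get $H^1_L(IB^{s-1})=0$. As
$H^0_L(R)=0$, it follows that $H^0_L(K^{s-1}/IB^{s-1})=0$. Hence no nonzero element
of the submodule
$$H=H^{s-1}(\ub;I)\subseteq K^{s-1}/IB^{s-1}$$
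is killed by $L$. Since $LI\subseteq J$ annihilates $H$, we conclude that $IH=0$.
For $m<n$ and $c=a_{m+1}$, the long exact sequence of Koszul cohomology thus yields
a surjection
\begin{equation}\label{onto}
H^{s-1}(\ub,c;I)\la H^{s-1}(\ub;I)
\end{equation}
and an exact sequence
\begin{equation}\label{lift}
0\la H\la H^s(\ub,c;I)\la H^s(\ub;I)\overset{c}{\la}H^s(\ub;I).
\end{equation}

(a) Let $\xi\in H^s(\ub;I)$ be killed by $I$. By \eqref{lift}, it is the restriction
of some $\xi'\in H^s(\ub,c;I)$, and $I\xi'\subseteq H$. As
$LI\xi'\subseteq J\xi'=0$, we get $I\xi'=0$. So the lifting can be repeated, and
every element of $H^s(\ua_s;I)=I/JI$ killed by $I$ comes from $H^s(\ua_n;I)$.
Conversely, $I$ annihilates $H^s(\ua_n;I)$. The image of $H^s(\ua_n;I)$ in $I/JI$ is
therefore exactly $((JI:I)\cap I)/JI$. Reducing modulo $J$ proves (a).

(b) By Lemma \ref{basic}(a), $T^{s-1}(\ua_n)=0$ and $T^s(\ua_n)\cong T^s(\uf)$. By
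\eqref{onto}, restriction maps $T^{s-1}(\ub,c)$ onto $T^{s-1}(\ub)$. Hence
$T^{s-1}(\ua_m)=0$ for $s\le m\le n$.

Suppose now that $(\alpha,\beta)\in N^s(\ub,c)$ and $\alpha=\partial\gamma$. Then
$(\alpha,\beta)-\partial(\gamma,0)=(0,\beta-c\gamma)$, and $\beta-c\gamma$ lies in
$N^{s-1}(\ub)=B^{s-1}(\ub)$. So $(\alpha,\beta)$ is a coboundary. Thus each
restriction $T^s(\ub,c)\to T^s(\ub)$ is injective, and so is $\rho$.
\end{proof}

If $i<g=\grade(I,R)$, then $0\to K^0\to\dots\to K^i$ is a free resolution of
$D^i(\uf)$, and the inequality in $(*)$ follows from $\grade(L,R)\ge s$. So for
$s=g+1$ condition $(*)$ is automatic, and (a) holds even if $I$ is not generically
a complete intersection. For residual pairs we gain one more step.

\begin{corollary}\label{pairs}
Let $(I,J)$ be an $s$-residual pair, let $\uf=f_1,\dots,f_r$ generate $I$, and put
$H^i=H^i(\uf)$.
\begin{enumerate}
\item[(a)] If $s\le g+2$, then $JI:I$ is the set of coefficients of
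$e_1\wedge\dots\wedge e_s$ in the cocycles of $K^s(\ua_n)$ having all their
coefficients in $I$.
\item[(b)] Suppose that, for all $i<s$, the $R/I$-module $H^i$ is torsion-free and
$\grade(L,H^i)\ge s-i$. Then $(JI:I)/J$ is isomorphic to the torsion submodule of
$H^s$.
\item[(c)] The grade condition in {\rm(b)} holds if $I$ has sliding depth, that is,
if $\depth H_j\ge\dim R-r+j$ for all $j$. If every $H_j$ is Cohen--Macaulay, then
$JI:I=J$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\grade(L,R)\ge s$, and $L$ lies in no associated prime of $R/I$. By Lemma
\ref{basic}(b), $JI:I\subseteq I$ and $T^i$ is the torsion of $H^i$.

(a) Let $R'$ be the quotient of $R$ by a regular sequence of length $g$ in $I$. For
any finitely generated $R/I$-module $M$, the associated primes of
$\Ext^g_R(M,R)\cong\Hom_{R'}(M,R')$ are minimal primes of $I$. So this module is
torsion-free over $R/I$. In particular $H^g\cong\Ext^g_R(R/I,R)$ is torsion-free.
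Hence $D^g=K^g/B^g$, which has projective dimension at most $g$. Thus $(*)$ holds,
and Theorem \ref{main}(a) applies. The coefficients in question include all of $J$,
since they include those of the coboundaries.

(b) Put $C^i=K^i/B^i$, so that $D^i=C^i$ for $i<s$. The exact sequences
$$0\la H^i\la C^i\la K^{i+1}\la C^{i+1}\la0$$
give $\grade(L,C^i)\ge s-i$ by descending induction from $i=s$. Now apply Theorem
\ref{main}(b).

(c) Sliding depth means that $\depth H^i\ge\dim R-i$. If $L\ne R$, it gives
$\grade(L,H^i)\ge\depth H^i-\dim R/L\ge s-i$. A nonzero $H^i$ has $g\le i\le r$ and
is nonzero at every minimal prime of $I$. If it is Cohen--Macaulay, it is therefore
torsion-free over $R/I$, of depth $\dim R-g\ge\dim R-i$.
\end{proof}

We next put the obstruction in the form that extends Huneke's condition.

\begin{theorem}\label{ext}
Let $(I,J)$ be an $s$-residual pair, and assume that
$$\Ext^{g+p}_R(H_j,R)=0\qquad\text{for }0\le j\le t-2\text{ and }1\le p\le t+1-j .$$
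Then
$$(JI:I)/J\;\cong\;\Ext^{g+1}_R(H_{t-1},R).$$
In particular, let $R$ be Gorenstein and $H_0,\dots,H_{t-2}$ Cohen--Macaulay. Then
the implication $KI\subseteq JI\Rightarrow K\subseteq J$ holds for all ideals $K$ if
and only if $H^{d-1}_\m(H_{t-1})=0$.
\end{theorem}

\begin{proof}
We use the standard spectral sequence
$$E_2^{a,j}=\Ext^a_R(H_j,R)\Longrightarrow H^{a+j},$$
familiar from the duality theory of Koszul homology (see \cite{MRS}). Its
differentials raise $a$ by at least two and lower $j$. The columns $a<g$ vanish. By
hypothesis, so do the terms with $a>g$, $j\le t-2$ and $a+j\le s+1$. Hence, in total
degree at most $s$, the only term outside the column $a=g$ that may be nonzero is
$E_2^{g+1,t-1}$. Moreover, no differential enters or leaves the terms $E^{g+1,t-1}$
and $E^{g,j}$ with $j\le t-1$. This gives isomorphisms
$$H^{g+j}\cong\Ext^g_R(H_j,R)\qquad(0\le j\le t-1)$$
and an exact sequence
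$$0\la\Ext^{g+1}_R(H_{t-1},R)\la H^s\la\Ext^g_R(H_t,R).$$
The modules $\Ext^g_R(H_j,R)$ are torsion-free over $R/I$, as we saw above. At a
minimal prime $P$ of $I$, the module $(H_{t-1})_P$ is free over $(R/I)_P$, so its
projective dimension over $R_P$ is at most $g$. Thus $\Ext^{g+1}_R(H_{t-1},R)$ is
torsion, and it is the torsion submodule of $H^s$.

It remains to check the grade condition of Corollary \ref{pairs}(b). With $R'$ as
before, $\grade(L,R')\ge t$. Let $0\le j\le t-1$. Then
$H^{g+j}\cong\Hom_{R'}(H_j,R')$, and
$\Ext^p_{R'}(H_j,R')\cong\Ext^{g+p}_R(H_j,R)=0$ for $1\le p\le t-j-2$. Dualizing a
free $R'$-resolution $F_\bullet$ of $H_j$ gives an exact sequence
$$0\la H^{g+j}\la F_0^*\la\cdots\la F^*_{t-j-1}.$$
Hence $\grade(L,H^{g+j})\ge t-j=s-(g+j)$, as required.

The last assertion follows by local duality, since each nonzero $H_j$ has
dimension $d$.
\end{proof}

For $t=1$ and $t=2$ the answer can be made more concrete.

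\begin{corollary}\label{one}
Let $(I,J)$ be a $(g+1)$-residual pair in a Gorenstein local ring. Then
$(JI:I)/J\cong\Ext^{g+1}_R(R/I,R)$, and $JI:I$ is the intersection of the primary
components of $J$ of height at most $g+1$. In particular, $I^2=JI$ if and only if
$\hgt(J:I)\ge g+2$.
\end{corollary}

\begin{proof}
The isomorphism is Theorem \ref{ext}. The intersection in question is
$J'=\{x\mid\hgt(J:x)\ge g+2\}$. At primes of height at most $g+1$, the ring $R/I$ is
Cohen--Macaulay or zero, so $\Ext^{g+1}_R(R/I,R)$ vanishes there. Thus
$JI:I\subseteq J'$.

The proof of Theorem \ref{main}(b) shows that $T^g(\ua_s)=0$. As $J$ has grade $g$,
the module $D^g(\ua_s)$ has projective dimension at most $g$. Sequence \eqref{key}
reads
$$0\la JI\la D^g(\ua_s)\la(R/I)^{s}\la0 .$$
Hence $\depth(JI)_P\ge2$ whenever $\hgt P\ge g+2$, and no such $P$ is associated to
$R/JI$. Therefore $J'I\subseteq JI$.
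\end{proof}

\begin{corollary}\label{two}
Let $(I,J)$ be a $(g+2)$-residual pair in a Gorenstein local ring, with $R/I$
Cohen--Macaulay. Then $(JI:I)/J\cong\Ext^{g+2}_R(R/I^2,R)$.

In particular, let $R$ be regular, let $P\ne0$ be a prime with $R/P$ normal of
dimension two, and let $J$ be a reduction of $P$ generated by $\dim R$ elements.
Then $(JP:P)/J$ is the Matlis dual of $P^{(2)}/P^2$.
\end{corollary}

\begin{proof}
Let $\uf=f_1,\dots,f_r$ generate $I$. By the proof of Theorem \ref{ext},
$T^i(\uf)=0$ for $i<s$. Localize at a prime not containing $L$. There $\ua_s$
generates $I$, and $T^i(\ua_s)=0$ for all $i$: for $i<s$ by Lemma \ref{basic}(a),
and trivially for $i\ge s$. By the same lemma, all $T^i(\uf)$ vanish there. So the
submodule $\delta=T^{r-1}(\uf)$ of $H_1$ has grade at least $g+2$. Now use the exact
sequence
$$0\la H_1/\delta\la(R/I)^r\la I/I^2\la0$$
and the vanishing of $\Ext^a_R(R/I,R)$ for $a>g$. We get
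$$\Ext^{g+1}_R(H_1,R)\cong\Ext^{g+1}_R(H_1/\delta,R)\cong\Ext^{g+2}_R(I/I^2,R)
\cong\Ext^{g+2}_R(R/I^2,R),$$
and Theorem \ref{ext} gives the first assertion.

In the special case, $P$ is locally a complete intersection on the punctured
spectrum. There it has no proper reduction, and its square is primary. So $(P,J)$ is
a $(g+2)$-residual pair and $H^0_\m(R/P^2)=P^{(2)}/P^2$. Local duality finishes the
proof.
\end{proof}

This obstruction does occur. For the cone over the rational normal quartic, the
determinant of the $3\times3$ Hankel matrix is a cubic in $P^{(2)}$, and it is not
in $P^2$.

In the presence of $G_s$, Corollary \ref{two} extends to all $t$. As in \cite{CP},
we pass to a residual intersection. That ring need not be Gorenstein, so it matters
that Theorem \ref{ext} holds over Cohen--Macaulay rings.

\begin{theorem}\label{powers}
Let $(I,J)$ be an $s$-residual pair in a Gorenstein local ring, with $J\ne I$.
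Assume that $I$ satisfies $G_s$ and that $\depth R/I^j\ge d-j+1$ for
$1\le j\le t-1$. Then
$$(JI:I)/J\;\cong\;\Ext^s_R(R/I^t,R).$$
\end{theorem}

\begin{proof}
By Corollary \ref{one} we may assume that $t\ge2$. Put $J_u=(a_1,\dots,a_u)$ and
$L_u=J_u:I$. By \cite[Corollary 1.6(a)]{U}, the generators of $J$ can be chosen so
that $\hgt L_u\ge u$ and $\hgt(I+L_u)\ge u+1$ for $g\le u<s$. Let bars denote images
in $\bar R=R/L_{s-2}$. We use the following results of Ulrich \cite{U}. They are
\cite[Theorem 3.1 and Proposition 3.3(2),(3),(5)]{EU}, applied to $L_{s-2}$.
\begin{enumerate}
\item[(i)] $\bar R$ is Cohen--Macaulay of dimension $\dim R-s+2$, with canonical
module $\omega\cong I^{t-1}/J_{s-2}I^{t-2}$.
\item[(ii)] $I^j\cap L_{s-2}=J_{s-2}I^{j-1}$ for $1\le j\le t$.
\item[(iii)] $\depth I^j/J_uI^{j-1}\ge\min\{\dim R-u,\;d-j+2\}$ for
$1\le j\le t-1$ and $0\le u\le s-2$.
\item[(iv)] For $1\le u\le s-2$ there is an exact sequence
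$$0\la I^{t-1}/J_{u-1}I^{t-2}\overset{a_u}{\la}I^t/J_{u-1}I^{t-1}
\la I^t/J_uI^{t-1}\la0 .$$
\end{enumerate}

By (ii) and (iii), $\bar I\cong I/J_{s-2}$ is a maximal Cohen--Macaulay
$\bar R$-module. It has positive height, so it is unmixed of height one. Since
$\hgt(I+L_{s-1})\ge s$, it is generated by $\bar a_{s-1}$ at each of its minimal
primes. Thus $(\bar I,\bar J)$ is a $2$-residual pair in $\bar R$. By (ii),
$\bar I/\bar J=I/J$ and $\bar I^2/\bar J\bar I=I^2/JI$. The two colons below lie in
$I$ and $\bar I$ respectively, so Theorem \ref{ext} gives
$$(JI:I)/J\cong(\bar J\bar I:\bar I)/\bar J\cong
\Ext^2_{\bar R}(\bar R/\bar I,\bar R)\cong\Ext^1_{\bar R}(\bar I,\bar R).$$

Over $\bar R$ we have
$\RHom(\bar I,\bar R)\simeq\RHom(\bar I\otimes^{\mathbf L}\omega,\omega)$, and
$\omega\cong\bar I^{t-1}$. The multiplication map
$\bar I\otimes^{\mathbf L}\omega\to\bar I^t$ is surjective on zeroth homology, and it
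is a quasi-isomorphism in codimension one. Its fiber $X$ therefore has homology only
in nonnegative degrees, supported in codimension at least two. So
$\Ext^i_{\bar R}(X,\omega)=0$ for $i\le1$, and
$$\Ext^1_{\bar R}(\bar I,\bar R)\cong\Ext^1_{\bar R}(\bar I^t,\omega)
\cong\Ext^{s-1}_R(I^t/J_{s-2}I^{t-1},R).$$
By (iii), the first module in (iv) has depth at least $\dim R-s+3$, so
$\Ext^i_R(-,R)$ vanishes on it for $i\ge s-2$. Hence
$\Ext^{s-1}_R(I^t/J_uI^{t-1},R)$ is the same for all $0\le u\le s-2$. For $u=0$ it is
$\Ext^{s-1}_R(I^t,R)\cong\Ext^s_R(R/I^t,R)$.
\end{proof}

The bound $s\le g+2$ in Corollary \ref{pairs}(a) is sharp, and $(*)$ cannot be
omitted from Theorem \ref{main}.

\begin{example}\label{sharp}
\emph{For every $g\ge1$ there is a $(g+3)$-residual pair in a Gorenstein local ring
such that $T^i=0$ for all $i\le g+3$, and yet $JI:I=I\ne J$.}

Adjoining a variable to $R$, $I$ and $J$ raises $g$ and $s$ by one and shifts the
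Koszul cohomology by one. So it suffices to treat $g=1$. Let $k$ be a field, and put
$$B=k[w,x,y]/\bigl((x^2,\,y^2,\,xy-w^2)+(w,x,y)^3\bigr),\qquad
A=B[z_1,z_2,z_3],\qquad U=k[v_1,v_2].$$
The standard graded ring $A$ is Cohen--Macaulay of dimension three, and its top local
cohomology lives in negative degrees. If $W$ is its graded canonical module, then
$W/(z)W$ lives in degrees at most $3$. Form the bigraded trivial extension
$$S=(A\otimes_kU)\ltimes(W\otimes_kU(-2)),$$
and let $S_j$ be the sum of its components of bidegree $(2e+j,e)$, $e\ge0$.

We use the K\"unneth formula \cite[Theorem 4.1.5]{GW}. For graded modules $M,N$ of
depth at least two, the local cohomology of their Segre product is
$$H^q(M\#N)=\bigl(M\#H^q(N)\bigr)\oplus\bigl(H^q(M)\#N\bigr)\oplus
\bigoplus_{i+j=q+1}H^i(M)\#H^j(N).$$
It shows that $A^{(2)}\#U$ is Cohen--Macaulay of dimension four, with canonical
module $W^{(2)}\#U(-2)$. Here the superscript denotes the second Veronese. Hence
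$S_0$, the trivial extension of this ring by its canonical module, is Gorenstein
\cite[Theorem 3.3.6]{BH}. The formula also shows that the $S_0$-module $S_1$ has
depth at least two.

Let $(R,\m)$ be the localization of $S_0$ at its homogeneous maximal ideal. The
element $u=z_1v_1\in S_{-1}$ is a nonzerodivisor on $S$. Set
$$I=uS_1R,\qquad J=(uz_1,uz_2,uz_3,uw)R .$$
The degree bounds on $B$ and $W/(z)W$ give $(S/(z))_1=B_1$. Therefore $I$ is
generated by $u\underline\ell$, where $\underline\ell=z_1,z_2,z_3,w,x,y$, and
$I/J\cong k^2$. So $J:I=\m$ has height four. Moreover $I^2=JI$, because $x^2=y^2=0$
and $xy=w^2$.

The elements $z_i^2v_j$ generate an $\m$-primary ideal. After inverting $z_i^2v_j$,
the module $S_1$ is freely generated by $z_i$. So on the punctured spectrum $I$ is
locally generated by a nonzerodivisor. As $\depth I\ge2$, we also have
$\depth R/I>0$. Thus $I$ is unmixed of height one, and $(I,J)$ is a $4$-residual
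pair.

Finally, dividing by $u$ identifies $T^i(u\underline\ell)$ with the part of
$$H_{6-i}(\underline\ell;S)\cong H_{6-i}(w,x,y;S/(z))$$
represented by cycles with coefficients in $(S/(z))_1=B_1$. This is
$\Tor^{k[w,x,y]}_{6-i}(B,k)_{7-i}$. The three quadrics defining $B$ form a regular
sequence, so they have no linear syzygy. Hence this module vanishes for $i\le4$.
\end{example}

We close with Huneke's question. The containment $\overline{P^g}\subseteq J$, which
cancellation gives for primes of dimension one, fails in general. It fails even for
ordinary powers, and for all minimal reductions at once.

\begin{theorem}\label{BS}
Let $k$ be an infinite field. Let $g\ge2$, $N\ge1$ and $r\ge 1$ be integers with
$$(1+1/N)^r>g+r+1 .$$
Then $R=k[y_1,\dots,y_{g+r}]_{(y)}$ has a prime $P$ of height $g$ such that
$P^N\nsubseteq J$ for every ideal $J\subseteq P$ generated by $\dim R$ elements. In
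particular, $P^N$ lies in no minimal reduction of $P$.
\end{theorem}

For given $g$ and $N$ the inequality holds for all large $r$. For $g=N=2$ one may
take $r=6$.

\begin{proof}
The inequality forces $r\ge3$. Let
$S=\bigoplus_jk[v,w]_j\otimes k[x_1,\dots,x_r]_j$ be the Segre ring of
$\mathbb P^1\times\mathbb P^{r-1}$. Let $A$ be the subalgebra generated by the $r+2$
elements
$$vx_1,\quad vx_2+wx_1,\quad\dots,\quad vx_r+wx_{r-1},\quad wx_r,\quad wx_1 .$$
The first $r+1$ of them are the coefficients of the product
$(v+wZ)(x_1+x_2Z+\dots+x_rZ^{r-1})$. They have no common zero on
$\mathbb P^1\times\mathbb P^{r-1}$, so $S$ is finite over $A$. The fraction field of
$A$ contains $w/v$, and hence, recursively, every $vx_i$ and $wx_i$. So there is a
nonzero homogeneous $c\in A$, say of degree $\gamma$, with $cS\subseteq A$. Choose
$\tau\in k$ such that the graded map $\pi\colon S\to k[x]$ given by $v\mapsto1$,
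$w\mapsto\tau$ does not kill $c$. Map $k[y]$ onto $A$ by sending $r+2$ variables to
the generators and the others to zero.

For $e\ge1$, the polynomial $F=v^ex_1-w^ex_2$ is irreducible. It defines a prime
$Q=S\cap Fk[v,w,x]$ with $\dim S/Q=r$. This prime has no nonzero element of degree
less than $e$, and $Q_e=F\cdot k[x]_{e-1}$. The preimage of $Q$ in $k[y]$ generates
a prime $P$ of $R$ of height $g$.

Let $R'=k[x]_{(x)}$, with maximal ideal $\n$. It is an $R$-algebra through $\pi$.
Since $cQ_e\subseteq A\cap Q$, we have
$$h\,\n^{e-1}\subseteq PR'\subseteq\n^e,$$
where $h=\pi(c)(x_1-\tau^ex_2)$ is a nonzero form of degree $\gamma+1$.

Suppose that $P^N\subseteq J\subseteq P$, where $J$ has $g+r$ generators. Then
$h^N\n^{N(e-1)}\subseteq JR'$. Put $q=N(e+\gamma)$, and let $\lambda(j)$ be the
length of $R'/\n^j$. We compare lengths modulo $\n^{q+e}$. The ideal
$h^N\n^{N(e-1)}$ is generated in degree $q$, so its image has length
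$\lambda(N(e-1)+e)-\lambda(N(e-1))$. The image of $JR'$ has $g+r$ generators, each
killed by $\n^q$. Hence
$$\lambda\bigl(N(e-1)+e\bigr)-\lambda\bigl(N(e-1)\bigr)
\le(g+r)\,\lambda\bigl(N(e+\gamma)\bigr).$$
Now $\lambda(j)\sim j^r/r!$, and $\gamma$ does not depend on $e$. If this inequality
held for infinitely many $e$, we would get $(N+1)^r-N^r\le(g+r)N^r$, contrary to
hypothesis. So $P$ has the required property for all large $e$. The last assertion
follows because, $k$ being infinite, a minimal reduction has at most $\dim R$
generators.
\end{proof}

\end{document}
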